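\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=3.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\Prob}{\mathbf{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Rational points on random hypersurfaces of large degree]{Rational points on random hypersurfaces of large degree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{11D45 (14G05, 60C05)}
\keywords{Rational points, random hypersurfaces, second moment method}

\begin{document}

\begin{abstract}
Browning and Sawin proved that a random form of degree $d$ in $n+1$ variables, with coefficients $\pm1$, has a non-trivial rational zero with probability $1+O(d^{-1/4})$ when $n\geq d+\log d$. We give a short elementary proof, with a smaller error term. The same argument yields their theorem for almost all degrees in the range $n\geq d^{1/2}\log d$.
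\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How likely is a random Diophantine equation to be soluble? For hypersurfaces of fixed degree and dimension with growing coefficients, the expected answer was formulated by Poonen and Voloch \cite{PV}. Their prediction that almost all Fano hypersurfaces satisfy the Hasse principle was confirmed in dimension at least $3$ by Browning, Le Boudec and Sawin \cite{BLS}. Browning and Sawin \cite{BS} then turned to the {\em large degree model}, in which the coefficients are signs and it is the degree that grows. Their conjecture on smoothness in this model has been proved by Ono and Swaminathan \cite{OS}, in each fixed dimension. The aim of this note is to simplify the proofs of their two theorems on rational points.

Let $d,n\geq 2$. Throughout, $f\in\mathbb{Z}[X_0,\dots,X_n]$ is a form of degree $d$ whose $N_{d,n}=\binom{d+n}{n}$ coefficients are independent {\em signs}, meaning random variables that are uniform on $\{-1,+1\}$. Put
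$$
r_{d,n}=\Prob\left(f \text{ has a zero in } \mathbb{P}^n(\mathbb{Q})\right).
$$
Each hypersurface arises from exactly two forms $\pm f$, so this is the proportion of hypersurfaces studied in \cite{BS}. All implied constants below are absolute.

\begin{theorem}\label{t:all}
If $n>d$, then
$$
r_{d,n}=1+O\left(\frac{1}{2^{n-d}}+\frac{\log d}{d}\right).
$$
In particular, $r_{d,n}=1+O(d^{-\log 2})$ whenever $n\geq d+\log d$.
\end{theorem}

Since $\log 2=0.69\ldots$, this contains \cite[Theorem 1.1]{BS}, which has the error term $O(d^{-1/4})$ for $n\geq d+\log d$. We also recover \cite[Theorem 1.2]{BS}, in the following form. Here $v_2$ is the $2$-adic valuation.

\begin{theorem}\label{t:most}
The set $\mathcal{D}=\{d\geq 2: 2^{v_2(d)}+1\leq \log d\}$ has density $1$. If $d\in\mathcal{D}$ and $n\geq d^{1/2}\log d$, then
$$
r_{d,n}=1+O\left(\frac{1}{\sqrt d}\right).
$$
\end{theorem}

The strategy is due to Browning and Sawin, who acknowledge contributions of Le Boudec. One applies the second moment method to the number of zeros of $f$ among points with $\ell+1$ coordinates equal to $\pm1$ and the others equal to $0$. In \cite{BS} all such points are used, and pairs of them are sorted by the overlap of their supports and by the number of differing signs. The resulting sums are estimated by means of generating series, Vandermonde identities, Stirling's formula and Hoeffding's theorem on sampling without replacement.

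We avoid these sums by using only a family of supports that are {\em pairwise far apart}. Two points with different supports then give almost independent conditions on $f$, so there is no need to average over the overlap. Pairs with equal supports are rare, so for them we can afford to lose a constant factor. In addition, we take $\ell=d$ for every $d$ in Theorem~\ref{t:all}, which removes the case analysis on the binary digits of $d$.

Two further ingredients appear in the proof of \cite[Lemma 4.4]{BS}. One is the splitting of $f$ into even and odd parts when the supports are equal. The other is a bound in terms of the number of shared monomials when they are not. We obtain the latter by conditioning, as is customary in applications of the Erd\H{o}s--Littlewood--Offord inequality \cite{erdos}. No result from any of these papers is assumed.

Section \ref{s:binom} records two elementary lemmas on binomial coefficients. The moments are estimated in Section \ref{s:moments}, and the supports are chosen in Section \ref{s:proofs}.

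\section{Binomial coefficients}\label{s:binom}

The first lemma concerns $N_{d,\ell}$, which counts the monomials of degree $d$ in $\ell+1$ variables.

\begin{lemma}\label{l:N}
Let $1\leq m\leq \ell$, and suppose that $d$ is an odd multiple of $\ell$. Then $N_{d,\ell}$ is even, and
$$
N_{d,\ell-m}\leq \left(\frac{\ell}{d+\ell}\right)^m N_{d,\ell},
\qquad
N_{d,\ell}\leq \left(\frac{4d}{\ell}\right)^{\ell}.
$$
\end{lemma}

\begin{proof}
We have $N_{d,0}=1$ and $N_{d,j}=\frac{d+j}{j}N_{d,j-1}$ for $j\geq 1$. When $j=\ell$ the multiplier is the even integer $d/\ell+1$, so $N_{d,\ell}$ is even. As $\ell\leq d$, we also have
$$
\frac{d+\ell}{\ell}\leq \frac{d+j}{j}\leq \frac{d}{\ell}\cdot\frac{\ell+j}{j}
\qquad (1\leq j\leq \ell).
$$
The lower bound gives the first inequality. The upper bound gives $N_{d,\ell}\leq (d/\ell)^\ell\binom{2\ell}{\ell}$, and hence the second.
\end{proof}

The next lemma takes the place of Stirling's formula.

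\begin{lemma}\label{l:signs}
Let $N\geq 2$ be even, and let $p$ be the probability that a sum of $N$ independent signs vanishes. Then $p\geq (2N)^{-1/2}$. Moreover, for $1\leq t\leq N$, a sum of $t$ independent signs takes any given value with probability at most $pN/t$.
\end{lemma}

\begin{proof}
A most likely value of a sum of $t$ independent signs has probability $\rho_t=2^{-t}\binom{t}{\lfloor t/2\rfloor}$, and $p=\rho_N$. The ratio $\rho_t/\rho_{t-1}$ equals $1$ for even $t$ and $t/(t+1)$ for odd $t$. In both cases it is at least $(t-1)/t$. Thus $t\rho_t$ is non-decreasing, which proves the second assertion. The same ratios give
$$
p^2=\left(\frac12\cdot\frac34\cdots\frac{N-1}{N}\right)^2
\geq \frac14\left(\frac23\cdot\frac34\right)\cdots\left(\frac{N-2}{N-1}\cdot\frac{N-1}{N}\right)=\frac{1}{2N},
$$
which proves the first.
\end{proof}

\section{The first and second moments}\label{s:moments}

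In this section we fix integers $1\leq m\leq\ell$ such that $d$ is an odd multiple of $\ell$. We also fix a family $\mathcal{S}$ of $J\geq 1$ subsets of $\{0,\dots,n\}$, each of size $\ell+1$, such that
\begin{equation}\label{eq:apart}
\#(S\cap T)\leq \ell+1-m \quad\text{for all distinct } S,T\in\mathcal{S}.
\end{equation}
Put
$$
N=N_{d,\ell},\qquad \delta=\left(\frac{\ell}{d+\ell}\right)^m\leq\frac12.
$$
Then $N$ is even by Lemma \ref{l:N}, and we let $p$ be as in Lemma \ref{l:signs}.

Let $U$ be the set of vectors $\xx\in\{-1,0,1\}^{n+1}$ whose support $\{i:x_i\neq0\}$ lies in $\mathcal{S}$ and whose first non-zero coordinate is $1$. Thus $\#U=2^\ell J$. By a {\em monomial on $S$} we mean a monomial involving only variables $X_i$ with $i\in S$. If $\xx\in U$ has support $S$, then the $N$ monomials of degree $d$ on $S$ take values $\pm1$ at $\xx$, and the other monomials of degree $d$ vanish there. So $f(\xx)$ is a sum of $N$ independent signs, and
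\begin{equation}\label{eq:one}
\Prob(f(\xx)=0)=p.
\end{equation}
For pairs of points we have the following bounds.

\begin{lemma}\label{l:pairs}
Let $\xx,\yy\in U$ be distinct, with supports $S$ and $T$. Then
$$
\Prob(f(\xx)=f(\yy)=0)\leq
\begin{cases}
(1+2\delta)p^2 & \text{if } S\neq T,\\
16p^2 & \text{if } S=T.
\end{cases}
$$
\end{lemma}

\begin{proof}
Suppose that $S\neq T$. Condition on the coefficients of the monomials on $S$, which determine $f(\xx)$. By \eqref{eq:apart} and Lemma \ref{l:N}, this fixes at most $N_{d,\ell-m}\leq\delta N$ of the $N$ signs making up $f(\yy)$. Lemma \ref{l:signs}, applied to the remaining signs, shows that $f(\yy)=0$ with conditional probability at most $p/(1-\delta)\leq(1+2\delta)p$. Together with \eqref{eq:one}, this gives the first bound.

Suppose that $S=T$. Divide the monomials $u$ of degree $d$ on $S$ into two classes, according as $u(\yy)=u(\xx)$ or $u(\yy)=-u(\xx)$. If $A$ and $B$ are the respective contributions of these classes to $f(\xx)$, then $A$ and $B$ are independent, and
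$$
f(\xx)=A+B,\qquad f(\yy)=A-B.
$$
The vectors $\xx$ and $\yy$ are distinct and agree in their first non-zero coordinate, so there are $i,j\in S$ with $y_i=x_i$ and $y_j=-x_j$. For every monomial $w$ of degree $d-1$ on $S$, the pair $\{X_iw,X_jw\}$ meets both classes. No monomial lies in more than two of these pairs, so each class has at least
$$
\frac{N_{d-1,\ell}}{2}=\frac{d}{2(d+\ell)}N\geq\frac N4
$$
members. By Lemma \ref{l:signs}, each of $A$ and $B$ vanishes with probability at most $4p$. Since $f(\xx)=f(\yy)=0$ forces $A=B=0$, the second bound follows.
\end{proof}

Summing over pairs leads to the estimate behind both theorems.

\begin{lemma}\label{l:key}
Under the assumptions of this section,
$$
1-r_{d,n}\leq \frac{18}{J}\left(\frac{d}{\ell}\right)^{\ell/2}+2\left(\frac{\ell}{d+\ell}\right)^m.
$$
\end{lemma}

\begin{proof}
Let $M_k$ be the $k$th moment of $\#\{\xx\in U:f(\xx)=0\}$. By \eqref{eq:one} and Lemmas \ref{l:N} and \ref{l:signs},
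$$
M_1=2^\ell Jp\geq \frac{2^\ell J}{\sqrt{2N}}\geq \frac{J}{\sqrt2}\left(\frac{\ell}{d}\right)^{\ell/2}.
$$
The moment $M_2$ is the sum of $\Prob(f(\xx)=f(\yy)=0)$ over $(\xx,\yy)\in U^2$. The diagonal contributes $M_1$, and the proportion of pairs with equal supports is $1/J$. Hence Lemma~\ref{l:pairs} gives
$$
M_2\leq M_1+\frac{16}{J}M_1^2+(1+2\delta)M_1^2.
$$
Now $r_{d,n}\geq M_1^2/M_2$ by Cauchy--Schwarz, and $1-1/z\leq z-1$ for $z>0$. Therefore
$$
1-r_{d,n}\leq \frac{M_2}{M_1^2}-1\leq \frac{1}{M_1}+\frac{16}{J}+2\delta.
$$
It remains to insert the lower bound for $M_1$, and to use $d/\ell\geq1$ and $16+\sqrt2<18$.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:all}]
Take $\ell=d$ and $m=\min\{n-d,\lceil\log_2 d\rceil\}$, so that $1\leq m\leq \ell$. The set $W=\{0,\dots,d+m\}\subseteq\{0,\dots,n\}$ contains
$$
J=\left\lfloor\frac{d+m+1}{m}\right\rfloor\geq\frac dm
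$$
pairwise disjoint subsets of size $m$. Let $\mathcal{S}$ consist of their complements in $W$. Each complement has $d+1$ elements, and any two of them share $d+1-m$ elements. Thus Lemma \ref{l:key} applies, and
$$
1-r_{d,n}\leq \frac{18m}{d}+\frac{2}{2^m}\ll \frac{\log d}{d}+\frac{1}{2^{n-d}}.
$$
When $n\geq d+\log d$, both terms on the right are $O(d^{-\log 2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:most}]
For each fixed $k$, all sufficiently large $d\notin\mathcal{D}$ are divisible by $2^k$. The complement of $\mathcal{D}$ therefore has upper density at most $2^{-k}$ for every $k$, and so $\mathcal{D}$ has density $1$.

Let $d\in\mathcal{D}$ and $n\geq d^{1/2}\log d$. Take $\ell=2^{v_2(d)}$ and $m=1$. Then $d$ is an odd multiple of $\ell$, and $n\geq(\ell+1)d^{1/2}$. The family $\mathcal{S}$ of all subsets of $\{0,\dots,n\}$ of size $\ell+1$ satisfies \eqref{eq:apart}, and it has
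$$
J=\binom{n+1}{\ell+1}\geq\left(\frac{n+1}{\ell+1}\right)^{\ell+1}\geq d^{(\ell+1)/2}
$$
members. Since $\ell\leq\log d\leq\sqrt d$, Lemma \ref{l:key} gives
$$
1-r_{d,n}\leq\frac{18}{\sqrt d}+\frac{2\ell}{d}\leq\frac{20}{\sqrt d},
$$
as required.
\end{proof}

\end{document}
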